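# A short proof of the combined Cheeger inequalities on simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viganò, Birdal, Schaub and Barahona proved combined up and down Cheeger inequalities for the largest eigenvalue of the normalized Hodge Laplacians of a simplicial complex, together with unsigned analogues. Their proof imports both the ordinary and the signed Cheeger inequality for graphs. We give a short proof that assumes neither and treats all four cases at once. Its main step is the identity $ab=\min(a,b)\max(a,b)$, applied to two consecutive values along a random walk. It also gives slightly stronger bounds.

## 1. The theorem

We use the definitions of [1], in lighter notation.

**Weights.** Let $K$ be a finite simplicial complex, let $1\le k\le\dim K$, and put $n=k+1$. Write $\rho\lessdot\sigma$ if $\rho$ is a face of $\sigma$ of codimension one. Fix an orientation of every face. The incidence number $[\sigma:\rho]$ is $\pm1$ if $\rho\lessdot\sigma$, and $0$ otherwise. Maximal faces have weight $w=1$, and every other face has weight
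$$
w(\rho)=\sum_{\sigma\gtrdot\rho}w(\sigma). \tag{1}
$$
This is the leaf-path function of [1]. For a set $Y$ of faces, $w(Y)$ denotes its total weight.

**Operators.** The relation $\lessdot$ defines a bipartite graph on the $(k-1)$-faces and the $k$-faces. Fix a connected component with at least one edge. Let $A$ be its set of $(k-1)$-faces and $B$ its set of $k$-faces. In the language of [1], $A$ is an up-component that is not a leaf, and $B$ is the corresponding down-component.

The normalized coboundary operator [1, 2] on this component is the $B\times A$ matrix
$$
D_{\sigma\rho}=[\sigma:\rho]\sqrt{\frac{w(\sigma)}{n\,w(\rho)}} .
$$
The normalized Laplacians on the component are $\Delta^{\rm up}_{k-1}=D^{T}D$ and $\Delta^{\rm down}_{k}=DD^{T}$. Their unsigned versions, called quotient operators in [1], use the entrywise absolute value $|D|$ in place of $D$.

For any real matrix $N$, the matrices $N^TN$ and $NN^T$ are positive semidefinite and have the same nonzero eigenvalues, with multiplicities. Listing eigenvalues in decreasing order, we may therefore define
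$$
\gamma=1-\lambda_1(\Delta^{\rm up}_{k-1})=1-\lambda_1(\Delta^{\rm down}_{k}),
$$
$$
\underline\gamma=1-\lambda_2(|D|^T|D|)=1-\lambda_2(|D||D|^T).
$$
Whenever an underlined quantity appears, we assume $|B|\ge2$. We always have $|A|\ge 2$.

**Cheeger constants.** Let $V=A$ (the up case) or $V=B$ (the down case). Distinct $x,y\in V$ have at most one common neighbour $z$ in the bipartite graph, namely $x\cup y$ or $x\cap y$, respectively. If they have one, call them *adjacent* and put
$$
\begin{aligned}
\text{up:}&\qquad \omega_{xy}=w(z), & s_{xy}&=[z:x][z:y],\\
\text{down:}&\qquad \omega_{xy}=\frac{w(x)w(y)}{w(z)}, & s_{xy}&=[x:z][y:z].
\end{aligned}
$$
For all other pairs, including $x=y$, put $\omega_{xy}=0$ and $s_{xy}=1$. Write $\omega(\partial Y)=\sum_{x\in Y,\,y\in V\setminus Y}\omega_{xy}$, and define
$$
h=\min_{\substack{\emptyset\ne Y\subseteq V\\ \varepsilon\in\{\pm1\}^Y}}
\frac1{w(Y)}\Bigg(\omega(\partial Y)+\sum_{\substack{(x,y)\in Y\times Y\\ \varepsilon_y\ne s_{xy}\varepsilon_x}}\omega_{xy}\Bigg),
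$$
$$
\underline h=\min_{0<w(Y)\le w(V)/2}\frac{\omega(\partial Y)}{w(Y)},
\qquad
d=\max_{x\in V}\frac1{w(x)}\sum_{y\in V}\omega_{xy}.
$$
We add the subscript "up" or "down" when needed. Taking $Y$ to consist of one lightest face shows that $h,\underline h\le d$. By (1),
$$
d_{\rm up}=k,\qquad d_{\rm down}=k+1-\min_{\sigma\in B}\sum_{\rho\lessdot\sigma}\frac{w(\sigma)}{w(\rho)} .
$$
The value $d=0$ occurs only when $V=B$ is a single face. In that case $h=0$, and we read $h^2/d$ as $0$.

**Theorem 1** ([1, Theorems 2.19 and 2.20]). *We have*
$$
\frac{1}{2(k+1)}\max\left\{\frac{h_{\rm up}^2}{k},\ \frac{h_{\rm down}^2}{d_{\rm down}}\right\}
\ \le\ \gamma\ \le\
\frac{2\min\{h_{\rm up},h_{\rm down}\}}{k+1}. \tag{2}
$$
*The same holds with $\underline\gamma,\underline h$ in place of $\gamma,h$.*

Theorem 2.19 of [1] also bounds the convergence rate of two random walks. We prove that part in Section 5. We obtain Theorem 1 in the following stronger form.

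**Theorem 2.** *In both the up case and the down case,*
$$
\frac{d-\sqrt{d^2-h^2}}{n}\ \le\ \gamma\ \le\ \frac{2h}{n}. \tag{3}
$$
*The same holds with $\underline\gamma,\underline h$ in place of $\gamma,h$.*

For $d>0$ we have
$$
d-\sqrt{d^2-h^2}=\frac{h^2}{d+\sqrt{d^2-h^2}}\ge \frac{h^2}{2d},
$$
with strict inequality if $h>0$. So the two cases of (3) together give (2).

## 2. Earlier proofs and what is new

The only earlier proof of Theorem 1 that I know is the one in [1], which follows a strategy of Jost and Zhang [3]. It builds two auxiliary signed graphs and compares four Laplacian matrices with the operators above, entry by entry. It then imports two theorems.

- **The ordinary Cheeger inequality** [4, 5, 6]. The usual proof compares the Dirichlet form of an eigenfunction with that of its positive part $u$. It applies the coarea formula to $\sum\omega_{xy}|u_x^2-u_y^2|$, factors the difference of squares, applies Cauchy–Schwarz, and estimates $\sum\omega_{xy}(u_x+u_y)^2$. The square-root form of the bound goes back to Mohar [7]. To get it, one also solves a quadratic inequality; see [8, §3].
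- **The signed Cheeger inequality** of Atay and Liu [9], which extends Trevisan's inequality [10]. It has its own rounding argument, using two-sided thresholds and $\{-1,0,1\}$-valued vectors.

The proof below differs in three ways.

1. One lemma replaces the hard halves of both theorems. Its proof consists of two displayed lines, and it uses no Dirichlet form, difference of squares or sign cases.
2. The four cases (up or down, signed or unsigned) are handled by one argument about a two-step walk. No auxiliary Laplacian is formed.
3. The conclusions are slightly stronger: we get (3) in place of (2), and a better lower bound on the convergence rate.

We use elementary linear algebra, Cauchy–Schwarz, and the formula $\mathbb E Z=\int_0^\infty\Pr(Z>t)\,dt$ for $Z\ge0$. No result from the references is assumed.

Several ideas are borrowed. For reversible chains, the statement of the lemma and the passage to the positive part are classical [8, §3]. The min–max factorization comes from the standard proof of Le Cam's inequality in statistics [11, Lemma 2.3]; I do not know an earlier use of it for Cheeger's inequality. Removing signs by duplicating vertices goes back to Desai and Rao [12], and Bauer and Jost [8] used it to prove the square-root bound for the largest eigenvalue of a graph. Macgregor and Sun [13] expressed the bipartiteness ratio as a conductance in a double cover. Walks on oriented faces appear in [14, 15], and ours is the walk of [1] with one sign changed.

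## 3. The lemma

Let $Q$ be a stochastic matrix on a finite set, with a strictly positive stationary distribution $\pi$. Let $X$ have law $\pi$, and let $X'$ be obtained from $X$ by one step of $Q$. Then $X'$ also has law $\pi$. The *escape probability* of a nonempty set $S$ is
$$
\Phi_Q(S)=\Pr(X'\notin S\mid X\in S).
$$

**Lemma.** *Suppose $Qf=\lambda f$, where $f$ is real and positive somewhere. If $\Phi_Q(S)\ge\varphi\ge0$ for every nonempty $S\subseteq\{f>0\}$, then $\lambda\le\sqrt{1-\varphi^2}$.*

*Proof.* Put $u=\max(f,0)$, and scale $f$ so that $\mathbb E\,u(X)^2=1$. Let $m$ be the smaller and $M$ the larger of $u(X)$ and $u(X')$. Since $\mathbb E\,m^2+\mathbb E\,M^2=2$, we can write $\mathbb E\,m^2=1-a$ and $\mathbb E\,M^2=1+a$.

For $t\ge0$, the event $m^2>t$ says that both $X$ and $X'$ lie in the set $\{u^2>t\}\subseteq\{f>0\}$. Hence
$$
1-a=\int_0^\infty\Pr(m^2>t)\,dt\le(1-\varphi)\int_0^\infty\Pr\big(u(X)^2>t\big)\,dt=1-\varphi .
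$$
So $a\ge\varphi$. Now use $\mathbb E[f(X')\mid X]=\lambda f(X)$ and $uf=u^2$, followed by $f\le u$ and Cauchy–Schwarz:
$$
\lambda=\mathbb E[u(X)f(X')]\le\mathbb E[u(X)u(X')]=\mathbb E[mM]\le\sqrt{(1-a)(1+a)}\le\sqrt{1-\varphi^2}.\qquad\blacksquare
$$

## 4. Proof of Theorem 2

### The walk

An oriented face is a pair $(x,\varepsilon)$ with $\varepsilon=\pm1$. A *half-step* moves $x$ to a neighbour in the bipartite graph and multiplies $\varepsilon$ by their incidence number. It moves from $\rho\in A$ to $\sigma\gtrdot\rho$ with probability $w(\sigma)/w(\rho)$, and from $\sigma\in B$ to $\rho\lessdot\sigma$ with probability $1/n$. These probabilities sum to $1$, by (1) and because $\sigma$ has $n$ faces of codimension one.

Two half-steps define a walk $P$ on $V\times\{\pm1\}$. For $y\ne x$, it moves
$$
\text{from }(x,\varepsilon)\text{ to }(y,s_{xy}\varepsilon)\quad\text{with probability}\quad\frac{\omega_{xy}}{n\,w(x)}. \tag{4}
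$$
Otherwise it stays at $(x,\varepsilon)$, since a return to $x$ uses the same incidence number twice. So it leaves each state with probability at most $d/n$. Since $\omega$ and $s$ are symmetric, $P$ is reversible for the distribution $\pi$ proportional to $w$. Thus $P$ is self-adjoint on $L^2(\pi)$, and $I-P$ is positive semidefinite because $P$ is stochastic.

For the unsigned statement, forget $\varepsilon$, so that $P$ is a walk on $V$, and drop the underlines from $\underline\gamma$ and $\underline h$. In each case we specify a $P$-invariant space $H$ and a family of *admissible* sets. Here $-S$ denotes $S$ with all orientations reversed.

| Case | States | $H$ | $S$ is admissible if |
|---|---|---|---|
| signed | $V\times\{\pm1\}$ | functions odd in $\varepsilon$ | $S\cap(-S)=\emptyset$ |
| unsigned | $V$ | functions of mean zero | $\pi(S)\le 1/2$ |

The definitions of $\gamma$ and $h$ now read as follows.

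**(a)** *The largest eigenvalue of $P$ on $H$ is $1-\gamma$.*

Write an odd function as $\varepsilon g(x)/\sqrt{w(x)}$. Its averages over a half-step from $(\rho,\varepsilon)$ and from $(\sigma,\varepsilon)$ are, respectively,
$$
\sum_\sigma\frac{w(\sigma)}{w(\rho)}\frac{\varepsilon[\sigma:\rho]g(\sigma)}{\sqrt{w(\sigma)}}
=\sqrt n\,\frac{\varepsilon\,(D^Tg)(\rho)}{\sqrt{w(\rho)}},
\qquad
\sum_\rho\frac1n\frac{\varepsilon[\sigma:\rho]g(\rho)}{\sqrt{w(\rho)}}
=\frac1{\sqrt n}\,\frac{\varepsilon\,(Dg)(\sigma)}{\sqrt{w(\sigma)}} .
$$
So $P$ acts on $g$ as $D^TD$ if $V=A$, and as $DD^T$ if $V=B$. In the unsigned case the same computation gives $|D|$ in place of $D$. Restricting to $H$ then removes the constants, which carry the top eigenvalue $1$.

**(b)** *The minimum of $\Phi_P(S)$ over nonempty admissible sets $S$ is $h/n$.*

In the signed case, the admissible sets are the sets $S=\{(x,\varepsilon_x):x\in Y\}$. The move (4) from $(x,\varepsilon_x)$ leaves $S$ exactly when $y\notin Y$, or $y\in Y$ and $\varepsilon_y\ne s_{xy}\varepsilon_x$. So $n\Phi_P(S)$ is the expression minimized in the definition of $h$. In the unsigned case, (4) gives $n\Phi_P(Y)=\omega(\partial Y)/w(Y)$.

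### The lower bound

If $d=0$, then $P=I$ and all terms of (3) vanish. Assume $d>0$.

By (a), there is a nonzero $f\in H$ with $Pf=(1-\gamma)f$. It has mean zero, so it takes both signs. After replacing $f$ by $-f$ if necessary, $\{f>0\}$ is admissible. All its subsets are then admissible too.

Since $P$ leaves each state with probability at most $d/n$, the matrix
$$
Q=I-\frac nd\,(I-P)
$$
is stochastic, with stationary distribution $\pi$. It satisfies $Qf=(1-n\gamma/d)f$ and $\Phi_Q=(n/d)\Phi_P$. By (b), the Lemma applies with $\varphi=h/d$, and gives
$$
1-\frac{n\gamma}{d}\le\sqrt{1-\frac{h^2}{d^2}} .
$$
This is the lower bound in (3).

### The upper bound

By (b), there is an admissible set $S$ with $\Phi_P(S)=h/n$. Let $v$ be the orthogonal projection of $\mathbf 1_S$ onto $H$ in $L^2(\pi)$. It equals $\frac12(\mathbf 1_S-\mathbf 1_{-S})$ in the signed case and $\mathbf 1_S-\pi(S)$ in the unsigned case. In both cases $\|v\|^2\ge\pi(S)/2$.

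The operator $I-P$ is positive semidefinite and preserves $H$ and $H^\perp$. Together with (a), this gives
$$
\frac{\gamma\,\pi(S)}2\le\langle v,(I-P)v\rangle\le\langle\mathbf 1_S,(I-P)\mathbf 1_S\rangle=\pi(S)\,\Phi_P(S)=\frac{\pi(S)\,h}{n}.
$$
This proves Theorem 2, and hence Theorem 1. $\blacksquare$

## 5. Coherence and the convergence rate

Following [1], call $V$ *coherent* if some $\varepsilon\in\{\pm1\}^V$ satisfies $\varepsilon_y=s_{xy}\varepsilon_x$ for all adjacent $x,y$. Since $V$ is connected under adjacency, this is equivalent to $h=0$. By (3), it is therefore equivalent to $\gamma=0$. So the Laplacians have eigenvalue $1$ on the component if and only if $A$ is coherent, and if and only if $B$ is coherent.

Suppose the component is not coherent. Then $|B|\ge2$ and $\gamma>0$. Connectivity gives $\underline h>0$, so also $\underline\gamma>0$.

The *up-walk* and *down-walk* of [1] are the walks on $A\times\{\pm1\}$ and $B\times\{\pm1\}$ defined in Section 4, except that a downward half-step multiplies $\varepsilon$ by $-[\sigma:\rho]$. A walk has *convergence rate* $r$ if, for almost every initial distribution, its total variation distance from $\pi$ after $t$ steps is of order $r^t$. Let $L$ and $U$ be the lower and upper bounds in (2), and let $\underline L$ and $\underline U$ be their unsigned versions.

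**Corollary.** *If the component is not coherent, both walks have convergence rate $r=1-\min\{\gamma,\underline\gamma\}$, and*
$$
1-\min\{U,\underline U\}\ \le\ r\ \le\ 1-\min\{L,\underline L\}.
$$

*Proof.* Each walk is $P$ followed by reversal of orientation. So it acts as $P$ on functions even in $\varepsilon$, which are just functions on $V$, and as $-P$ on odd functions. In particular, it is self-adjoint.

The computation in (a) shows that $P$ is positive semidefinite on both spaces. The largest modulus of an eigenvalue of the walk on mean-zero functions is therefore $\max\{1-\underline\gamma,\,1-\gamma\}=r$. We have $r<1$ by the above, and $r>0$ because $D\ne0$.

Expand the density of the initial distribution with respect to $\pi$ in an orthonormal eigenbasis. Unless all coefficients belonging to eigenvalues of modulus $r$ vanish, the distance from $\pi$ after $t$ steps is of order $r^t$. The bounds on $r$ follow from Theorem 1. $\blacksquare$

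The upper bound on $r$ is the one in [1, Theorem 2.19]. The lower bound there is the weaker $1-\max\{U,\underline U\}$.
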